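\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bD}{\mathbf D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Zabrodin-Wiegmann conjecture and finite Liouville action]{Geometric Zabrodin-Wiegmann conjecture for metrics of finite Liouville action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Yu expanded the logarithm of the partition function of an integer quantum Hall state on a compact Riemann surface, for smooth metrics with positive curvature. We determine the regularity that this expansion requires.

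It holds through the constant term as soon as the logarithms of the magnetic field and of the weight have finite Dirichlet energy. The field may then be discontinuous, unbounded, and not bounded away from zero. Conversely, if the expansion holds with a bounded remainder whenever the weight is a power of the field, then the logarithm of the field has finite energy.

The proof integrates pointwise Bergman kernel estimates along a regularising flow, and controls the errors by square functions and maximal functions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns integer quantum Hall states in a rough magnetic field.

For smooth data, Shen and Yu \cite{SY} proved a geometric form of the Zabrodin-Wiegmann conjecture \cite{ZW}. Their constant term still makes sense when the logarithm of the field has one derivative in $L^2$. We prove the expansion in this generality, and we show that the condition is necessary.

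\subsection{Physical background}
The squared modulus of the wave function of a filled lowest Landau level is the Boltzmann weight of a determinantal Coulomb gas. When the flux is large, the free energy of this gas contains an electrostatic energy, an entropy, and a term of order one, the gravitational anomaly \cite{ZW,K,KMMW}. The anomaly involves the Liouville action of the metric whose area form is the magnetic field.

The usual derivation is a gradient expansion, which assumes that the field varies slowly on the scale of the magnetic length. A field of finite Liouville action can be unbounded on every open set, so this assumption is not available here.

\subsection{Mathematical background}
Let $X$ be a compact connected Riemann surface, $L$ the line bundle of an effective reduced divisor, and $E$ a holomorphic vector bundle of rank $r$. Fix smooth metrics $h_0^L,h_0^E$ such that $\omega=c_1(L,h_0^L)$ is positive. They induce a norm $|\cdot|_0$ on $L^p\otimes E$. Put
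\[
dd^c=\frac{i}{2\pi}\partial\bar\partial,\qquad
\cD(f)=\frac1{4\pi}\int_X|\nabla f|^2\omega,\qquad
\theta=c_1(E,h_0^E)+\frac r2c_1(TX,\omega).
\]
We write $H^1(X)$ for the Sobolev space of real functions of finite Dirichlet energy, and set $\cD(f)=+\infty$ if $f\notin H^1(X)$.

Consider a possibly singular metric $h^L=e^{-\varphi}h_0^L$ with curvature
\begin{equation}\label{eq:mu}
\mu=\omega+dd^c\varphi=e^u\omega .
\end{equation}
A measurable function $v$, called the weight, defines the $L^2$-norm
\begin{equation}\label{eq:norm}
\|s\|^2=\frac1{2\pi}\int_X|s|_0^2\,e^{-p\varphi+v}\omega,\qquad s\in H^0(X,L^p\otimes E).
\end{equation}
The weight accounts for any K\"ahler form and any conformal change of $h_0^E$. The choice $v=0$ keeps the K\"ahler form $\omega$, and $v=u$ gives the prequantized K\"ahler form $\mu$.

For large $p$, let $s_p\in\det H^0(X,L^p\otimes E)$ be the canonical element of \cite{SY}. It is built from an element $s_0$ of the determinant of the cohomology of $E$ and from local normalisation data, without any metric. The partition function $Z_p(\varphi,v)$ is the squared norm of $s_p$ for \eqref{eq:norm}, that is, a Gram determinant. By \cite[Theorem 0.1]{SY},
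\begin{equation}\label{eq:SY}
\log Z_p(0,0)=a_2p^2+b_1p\log p+a_1p+b_0\log p+a_0+\cO\Big(\frac{\log p}p\Big).
\end{equation}
All the coefficients are explicit. In particular $b_1=-\frac r2\deg L$, $b_0=-\frac r3\chi(X)-\frac12\deg E$, and
\begin{equation}\label{eq:a0}
a_0=\log\|s_0\|_{\rm Q}^2-\Big(\zeta'(-1)+\frac{\log2\pi}{12}+\frac7{24}\Big)r\chi(X)-\frac12\deg E,
\end{equation}
where $\|\cdot\|_{\rm Q}$ is the Quillen metric, which contains the holomorphic torsion of $E$.

\subsection{Main results}
With $y=v-u/2$, set
\begin{align*}
A_2&=-\frac r2\int_X\varphi\,(\omega+\mu),\qquad
A_1=r\int_Xy\,\mu-\int_X\varphi\,\theta,\\
A_0&=\int_Xy\,\theta+\frac r2\cD(y)-\frac r{24}\Big(\cD(u)+2\int_Xu\,c_1(TX,\omega)\Big).
\end{align*}
The last bracket is the Liouville action of $\mu$. Whenever its terms are finite, define the remainder
\[
\cR_p(\varphi,v)=\log Z_p(\varphi,v)-\log Z_p(0,0)-A_2p^2-A_1p .
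\]

\begin{thm}\label{thm:A}
If $u,v\in H^1(X)$, then $\cR_p(\varphi,v)\to A_0$ as $p\to+\infty$. Equivalently,
\begin{multline}\label{eq:main}
\log Z_p(\varphi,v)=(a_2+A_2)p^2+b_1p\log p+(a_1+A_1)p\\
+b_0\log p+a_0+A_0+o(1).
\end{multline}
\end{thm}

The constant $a_0+A_0$ is again given by \eqref{eq:a0}, with the Quillen metric of $(\mu,e^{v-u}h_0^E)$ defined by continuity in $H^1(X)$; see \eqref{eq:anomaly}. The next theorem is the converse.

\begin{thm}\label{thm:B}
Let $u,v$ be real measurable functions, with $u$ as in \eqref{eq:mu}. The following are equivalent.
\begin{enumerate}
\item[(a)] The functions $u$ and $v$ belong to $H^1(X)$.
\item[(b)] For every real linear combination $w$ of $u$ and $v$, the norm \eqref{eq:norm} with weight $w$ is finite for large $p$, and $\cR_p(\varphi,w)=\cO(1)$.
\end{enumerate}
Three weights suffice to test $u$ if $e^{|u|}\in L^5(X)$, or if $e^u$ is continuous, possibly with zeros. In both cases,
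\begin{equation}\label{eq:three}
\lim_{p\to+\infty}\log\frac{Z_p(\varphi,0)\,Z_p(\varphi,u)}{Z_p(\varphi,u/2)^2}=\frac r4\cD(u)\quad\text{in }[0,+\infty].
\end{equation}
\end{thm}

For example, if the curvature is smooth, semipositive, and vanishes somewhere, then $e^{-2u}$ is not integrable, so $u\notin H^1(X)$ and the limit \eqref{eq:three} is infinite.

Theorem \ref{thm:A} is also optimal among function spaces for a single weight, such as $v=0$ or the prequantized weight $v=u$.

\begin{thm}\label{thm:C}
Let $\mathcal F$ be a Fr\'echet space continuously embedded in $C^0(X,\mathbf R)$, in which $C^\infty(X,\mathbf R)$ is dense, and assume $\mathcal F\not\subset H^1(X)$. For $f\in\mathcal F$, solve \eqref{eq:mu} with $u-f$ constant and $\int_X\varphi\,\omega=0$. If $\kappa\in\mathbf R$ and $12(\kappa-\frac12)^2\ne1$, then $\cR_p(\varphi,\kappa u)$ is unbounded for all $f$ in a dense $G_\delta$ subset of $\mathcal F$.
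\end{thm}

This applies to $\mathcal F=\bigcap_{\gamma<1}C^\gamma(X)$. Thus \eqref{eq:main} holds for every positive Lipschitz field, and fails for a generic positive field that is H\"older of every exponent less than one.

\begin{re}\label{re:clt}
Let $u,v,f\in H^1(X)$, and let the particles $z_i$ be distributed according to the normalised squared Slater determinant. The Laplace transform of $\sum f(z_i)$ is $c\mapsto Z_p(\varphi,v+cf)/Z_p(\varphi,v)$. By Theorem \ref{thm:A}, $\sum f(z_i)-rp\int f\mu$ converges in law to a Gaussian variable of variance $r\cD(f)$ and mean $\int f\theta+r\cD(f,y)$, where $\cD(\cdot,\cdot)$ is the Dirichlet form.
\end{re}

\subsection{Proofs of \eqref{eq:main} and \eqref{eq:three}}
We regularise the data at the scale $\sqrt t$ and bound $d\cR_p/dt$ in $L^1(dt)$, uniformly in $p$. At each point, we compare $\sqrt t$ with the local magnetic length. When $\sqrt t$ is the larger, we need two terms of the Bergman kernel expansion. When it is the smaller, we need one. The number of magnetic cells is of order $p$, so a small uniform error in each cell would not be enough. We prove that the error is proportional to the local oscillation of the data, which can be summed over positions and scales.

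For the converse, the ratio in \eqref{eq:three} measures the angles between two subspaces of $L^2$. We bound these angles from below with explicit test sections.

\subsection{Remarks on the assumptions}
The remainder $\cR_p$ does not depend on $s_p$, and all the statements about it hold for any positive line bundle $L$. The metric on $E$ is conformal to a smooth one, which is no restriction in rank one. We treat only the integer case $\beta=1$. Theorem \ref{thm:B} uses several weights: we do not prove that boundedness of one sequence $\cR_p(\varphi,\kappa u)$ forces a given $u$ into $H^1(X)$.

\subsection{Comparison with related works}
For smooth data, the dependence of $Z_p$ on the metrics was found by Klevtsov \cite{K} and Klevtsov-Ma-Marinescu-Wiegmann \cite{KMMW}, by integrating the Bergman kernel expansion. We start from the same variational formula. Bourgoin \cite{Bo} proved an analogue of \eqref{eq:SY} for the Coulomb gas, and Eum \cite{E} treated ratios of partition functions in all dimensions. Byun-Hedenmalm-Wennman-Yoo \cite{BHWY} recently proved the planar conjecture for connected regular droplets, with a potential that is real-analytic and strictly subharmonic near the droplet. For vanishing curvature, see Marinescu-Savale \cite{MS} for the leading asymptotics of the torsion, and Byun \cite{By} for a planar example.

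The closest result at low regularity is Berman's strong Szeg\H o theorem \cite{Be}, which extends work of Rider-Vir\'ag \cite{RV}. For real weights, it is the case of Theorem \ref{thm:A} where $u=0$, $E$ is trivial and $\omega$ has constant curvature. There the magnetic field is fixed, whereas our rough potential $\varphi$ is multiplied by $p$. Our Proposition \ref{prop:major} adapts the use of envelopes in \cite{Be}. For invariant processes, $H^1$ is characterised by the variance of linear statistics in \cite{RV,LMO}. Metrics of class $H^1$ on a fixed bundle are used in Arakelov geometry, see \cite{FP}.

The model for our statements is Ibragimov's sharp form of the strong Szeg\H o theorem \cite{I}, along with Johansson's characterisation of Weil-Petersson curves \cite{J}. We also use Tian's peak sections \cite{T} and a variable magnetic length as in Christ \cite{C}.

\subsection{Organisation of the paper}
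Section \ref{S1} collects the known results that we need. Section \ref{S2} constructs the regularisation. Section \ref{S3} proves Theorem \ref{thm:A}, assuming an estimate of the Bergman measure that is established in Section \ref{S4}. Section \ref{S5} proves Theorems \ref{thm:B} and \ref{thm:C}.

Constants $C,c>0$ may depend on the reference metrics and on $\varphi,u,v$, but not on $p$, on the time $t$, or on the point $x$. We write $\bD_a\subset\mathbf C$ for the disc of radius $a$ about $0$, and $dA$ for Lebesgue measure.

\section{Preliminary}\label{S1}
This section fixes our tools. Section \ref{s11} concerns Sobolev functions, Section \ref{s12} the $\bar\partial$-equation, and Section \ref{s13} smooth metrics.

\subsection{Functions of finite energy}\label{s11}
By translating and dilating the charts of a finite atlas, we obtain for each $x\in X$ a holomorphic coordinate $z_x$ centred at $x$, defined for $|z_x|<2a_*$, in which
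\[
\omega=e^{q_x}dA/\pi,\qquad q_x(0)=0 .
\]
Here $a_*\in(0,1)$ is fixed and the derivatives of $q_x$ are bounded uniformly in $x$. Put $B(x,a)=\{|z_x|<a\}$ for $a<a_*$, and $B(x,a)=X$ otherwise. Let $f_{x,a}$ be the $\omega$-mean of $f$ on $B(x,a)$, and set
\[
\cM f(x)=\sup_{a>0}\big((|f|^{4/3})_{x,a}\big)^{3/4}.
\]
By the Hardy-Littlewood theorem, $\cM$ is bounded on $L^2$.

\begin{prop}\label{prop:sob}
Let $f\in H^1(X)$, $k\ge1$ and $0<a\le a'$. With constants depending on $k$ and on a bound for $\cD(f)$,
\begin{gather}
\big(e^{k|f-f_{x,a}|}\big)_{x,a'}\le C(a'/a)^{1/4},\qquad
|f_{x,a}-f_{x,a'}|\le C+\tfrac14\log(a'/a),\label{eq:exp}\\
\big((|f-f_{x,a}|^4)_{x,a'}\big)^{1/4}\le C\frac{a'}a\min\big(a\,\cM|\nabla f|(x),\ \|\nabla f\|_{L^2(B(x,a'))}\big).\label{eq:poinc}
\end{gather}
If $f$ is continuous, then $|f(x)-f_{x,a}|\le Ca\,\cM|\nabla f|(x)$.
\end{prop}
\begin{proof}
For $a=a'$, these are the inequalities of Trudinger and of Sobolev-Poincar\'e. Jensen's inequality then gives $e^{8k|f_{x,a}-f_{x,a'}|}\le C(a'/a)^2$, and \eqref{eq:exp} follows. The other assertions follow by summing the Sobolev-Poincar\'e inequality over dyadic radii.
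\end{proof}

The same proof applies to concentric discs in $\mathbf C$.

\subsection{The $L^2$-estimate}\label{s12}
Fix $C_0>0$ such that $\frac i{2\pi}R^{E\otimes TX}\ge-C_0\omega$ for the reference metrics. We use the H\"ormander-Demailly theorem \cite{D} in the following form. Let $\Psi$ be quasi-subharmonic, and let $\varpi$ be a continuous positive $(1,1)$-form with $p\omega+dd^c\Psi\ge C_0\omega+\varpi$. If $\eta$ is an $L^p\otimes E$-valued $(0,1)$-form, then $\bar\partial s=\eta$ has a solution with
\begin{equation}\label{eq:hor}
\int_X|s|_0^2e^{-\Psi}\omega\le C\int_X|\eta|^2_{0,\varpi}\,e^{-\Psi}\omega,
\end{equation}
provided the right side is finite. Here $C$ is absolute.

\subsection{Smooth metrics and the Bergman measure}\label{s13}
\begin{prop}[\cite{KMMW,SY}]\label{prop:smooth}
If $u,v$ are smooth, then $\cR_p(\varphi,v)\to A_0$.
\end{prop}
\begin{proof}
Let $(F,h^F)$ have rank $r$, and replace $(\omega,h^F)$ by $(e^u\omega,e^{Y-u/2}h^F)$. By the anomaly formula \cite[Theorem 1.23]{BGS}, $\log\|\cdot\|_{\rm Q}^2$ changes by
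\begin{equation}\label{eq:anomaly}
\int_XY\Big(c_1(F,h^F)+\frac r2c_1(TX,\omega)\Big)+\frac r2\cD(Y)-\frac r{24}\Big(\cD(u)+2\int_Xu\,c_1(TX,\omega)\Big).
\end{equation}
For $F=L^p\otimes E$ and $Y=y-p\varphi$, this equals $A_2p^2+A_1p+A_0$. Both triples $(\omega,h_0^L,h_0^E)$ and $(\mu,h^L,e^{v-u}h_0^E)$ are prequantized. For such triples, the expansion of the torsion of $L^p\otimes E$ up to $o(1)$ depends only on $r,\deg L,\deg E,\chi(X)$, by \cite[Theorem 8]{BV} and \cite[Theorems 1.1 and 1.3]{F}. So the two torsions differ by $o(1)$.
\end{proof}

If $(e_i)$ is an orthonormal basis for \eqref{eq:norm}, the Bergman measure is
\[
\rho_p=\frac1{2\pi}\sum_i|e_i|_0^2e^{-p\varphi+v}\omega .
\]
Put
\begin{equation}\label{eq:Theta}
\Theta=\theta-r\,dd^cy=c_1(E,e^{v-u}h_0^E)+\frac r2c_1(TX,\mu).
\end{equation}
Along a smooth path of smooth data, the derivative of $\log Z_p$ is $\int(\dot v-p\dot\varphi)\rho_p$. Since $\int\dot u\,\mu=0$, we have $\dot A_2=-r\int\dot\varphi\,\mu$ and $\dot A_1=r\int\dot v\,\mu-\int\dot\varphi\,\Theta$. Therefore
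\begin{equation}\label{eq:var}
\dot\cR_p=\int_X\dot v\,(\rho_p-rp\mu)-p\int_X\dot\varphi\,(\rho_p-rp\mu-\Theta).
\end{equation}

\section{The regularisation of the metrics}\label{S2}
In Sections \ref{S2}--\ref{S4}, we assume $u,v\in H^1(X)$. Then $m=e^u$ lies in $L^q$ for every finite $q$, and $\varphi$ is continuous. We define a path of smooth data in Section \ref{s21} and estimate it in Section \ref{s22}.

\subsection{The flow}\label{s21}
Define the non-negative Laplacian $\Delta$ by $dd^cf=-(\Delta f)\omega$. Put
\[
P_t=e^{-t\Delta},\quad S_t=(1+t\Delta)P_t,\qquad
\varphi_t=S_t\varphi,\quad m_t=S_tm,\quad v_t=P_tv .
\]
Since $m=1-\Delta\varphi$ and $\dot S_t=-t\Delta^2P_t$,
\[
\mu_t:=\omega+dd^c\varphi_t=m_t\omega,\qquad\dot\varphi_t=t\Delta P_tm .
\]
We use $S_t$ because $\dot\varphi_t$ is then small wherever $m$ is nearly constant. Set
\[
\ell=\sqrt t,\qquad G=1+\cM(|\nabla u|+|\nabla v|),\qquad G^*=\cM G,\qquad
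\e(x,t)=\min(1,\ell G(x)).
\]
Then $G,G^*\in L^2$, $\e\ge\ell$ for $t\le1$, and
\begin{equation}\label{eq:eps}
\int_0^1\e^4\,\frac{dt}{t^2}\le2G^2 .
\end{equation}

\subsection{A square function}\label{s22}
Below, $\mathrm D^k$ denotes the real partial derivatives of order $k$ in a coordinate.

\begin{prop}\label{prop:reg}
There is $t_0\in(0,a_*^2)$ such that $m_t>0$ for $0<t\le t_0$. Put $u_t=\log m_t$. As $t\to0$, $(u_t,v_t)\to(u,v)$ in $H^1(X)$ and $\varphi_t\to\varphi$ uniformly. Moreover, there is a function $\sigma(x,t)$ with
\begin{equation}\label{eq:sigma}
t\le\e^2\le\sigma\le C,\qquad\int_0^{t_0}\!\!\int_X\sigma^2\omega\,\frac{dt}{t^2}<+\infty,
\end{equation}
such that, at each $x\in X$,
\begin{equation}\label{eq:low}
|u_t-u_{x,\ell}|\le C,\quad \ell|\nabla u_t|+\ell|\nabla v_t|\le C\e,\quad
|\dot\varphi_t|\le C\sigma m_t,\quad t|\dot v_t|\le C\sigma,
\end{equation}
and, for $|z_x|<a_*$ and $k=2,3,4$,
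\begin{equation}\label{eq:high}
\ell^k\big(|\mathrm D^ku_t|+|\mathrm D^kv_t|\big)\le C\sigma(x,t)\,(1+|z_x|/\ell)^2 .
\end{equation}
\end{prop}
\begin{proof}
For $t\le1$, the derivatives of order $k$ of the kernels of $P_t$, $S_t$ and $t\Delta P_t$ are bounded by $C_k\ell^{-2-k}e^{-c\,d(x,x')^2/t}$. Fix $(x,t)$, let $\bar u$ be the constant $u_{x,\ell}$, and write
\[
e^{u-\bar u}=1+(u-\bar u)+Q,\qquad|Q|\le|u-\bar u|^2e^{|u-\bar u|}.
\]
By Proposition \ref{prop:sob}, the means of $|u-\bar u|$ and $|Q|$ on $B(x,2^j\ell)$ are at most $C2^j\e$ and $C8^j\e^2$. Summing against the Gaussian bound, we get at $x$, for $0\le k\le6$,
\[
\ell^k|\nabla^k(S_tu-\bar u)|\le C\e,\qquad\ell^k|\nabla^kS_tQ|\le C\e^2 .
\]
By the second entry of the minimum in \eqref{eq:poinc}, both left sides also tend to $0$ with $t$, uniformly in $x$. Now $e^{-\bar u}m_t=1+(S_tu-\bar u)+S_tQ$. So $e^{-\bar u}m_t(x)\in[1/2,2]$ for small $t$, and the chain rule gives
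\begin{equation}\label{eq:lin}
\ell^k\nabla^ku_t=\ell^k\nabla^kS_tu+\cO(\e^2),\qquad0\le k\le6 .
\end{equation}
The same argument gives $\ell^k|\nabla^kv_t|\le C\e$ for $1\le k\le6$, and
\begin{equation}\label{eq:phidot}
|\dot\varphi_t|/m_t\le C|t\Delta P_tu|+C\e^2\le C\e .
\end{equation}
This proves the first two bounds in \eqref{eq:low}. By dominated convergence, $\e^2/\ell\le G\e$ tends to $0$ in $L^2$. Hence \eqref{eq:lin} shows that $u_t\to u$ in $H^1(X)$. The convergence of $v_t$, and that of $\varphi_t$ in $H^2(X)\subset C^0(X)$, follow from the spectral theorem.

Next put
\[
F_t=\e^2+\frac{|\dot\varphi_t|}{m_t}+\sum_{k=2}^6\ell^k\big(|\nabla^ku_t|+|\nabla^kv_t|\big)\le C .
\]
For $k\ge2$, elliptic regularity and the spectral theorem give
\[
\int_0^1t^{k-2}\big(\|\nabla^kS_tf\|_{L^2}^2+\|\nabla^kP_tf\|_{L^2}^2\big)dt\le C_k\cD(f).
\]
With \eqref{eq:eps}, \eqref{eq:lin} and \eqref{eq:phidot}, this yields $\int_0^{t_0}\int_XF_t^2\omega\,dt/t^2<+\infty$. Define $\sigma\ge0$ by
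\[
\sigma(x,t)^2=F_t(x)^2+\int_{x'\in X}\frac{F_t(x')^2}{\ell^2(1+d(x,x')/\ell)^4}\,\omega .
\]
Then \eqref{eq:sigma} and the rest of \eqref{eq:low} hold. Since $\ell^2(|\nabla u_t|+|\nabla v_t|)\le C\e^2$, coordinate derivatives satisfy $\ell^k(|\mathrm D^ku_t|+|\mathrm D^kv_t|)\le CF_t$ for $2\le k\le6$. The embedding $H^2\subset L^\infty$, rescaled to discs of radius $\ell$, gives \eqref{eq:high}.
\end{proof}

\section{The expansion for metrics of finite Liouville action}\label{S3}
Here we prove Theorem \ref{thm:A}. The estimate on which the proof rests is stated in Section \ref{s31} and integrated along the flow in Section \ref{s32}.

\subsection{Statement of the main estimate}\label{s31}
Let $\rho_{p,t}$ and $\Theta_t$ be associated with $(\varphi_t,v_t)$. Put
\[
\lambda=\lambda(p,x,t)=\big(p\,t\,m_t(x)\big)^{1/2}.
\]
This measures the smoothing scale in units of the magnetic length.

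\begin{thm}\label{thm:berg}
There are $\lambda_0,C,p_0$ such that for $p\ge p_0$ and $0<t\le t_0$, at every point of $X$,
\begin{align}
|\rho_{p,t}-rp\mu_t-\Theta_t|&\le C\sigma\lambda^{-2}t^{-1}\omega&&\text{if }\lambda\ge\lambda_0,\label{eq:I}\\
|\rho_{p,t}-rp\mu_t|&\le CG^*\lambda^{1/2}t^{-1/2}\omega&&\text{if }\lambda\le\lambda_0.\label{eq:II}
\end{align}
\end{thm}
\begin{proof}
See Sections \ref{s43} and \ref{s44}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{s32}
By Proposition \ref{prop:reg},
\[
|\dot v_t|\le C\sigma/t,\qquad p|\dot\varphi_t|\le C\lambda^2\sigma/t,\qquad|\Theta_t|\le C\sigma\omega/t .
\]
Inserting these bounds and Theorem \ref{thm:berg} in \eqref{eq:var}, we obtain
\begin{equation}\label{eq:der}
\Big|\frac d{dt}\cR_p(\varphi_t,v_t)\Big|\le C\int_X\Big(\frac{\sigma^2}{t^2}+\mathbf 1_{\lambda\le\lambda_0}\frac\sigma t\cdot\frac{G^*\lambda^{1/2}}{t^{1/2}}\Big)\omega .
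\end{equation}
By \eqref{eq:exp} and \eqref{eq:low}, $\lambda(p,x,t')\le C(t'/t)^{1/4}\lambda(p,x,t)$ for $t'\le t$. Taking for $t$ the largest time with $\lambda\le\lambda_0$, we get
\[
\int_0^{t_0}\mathbf 1_{\lambda\le\lambda_0}\,\lambda\,\frac{dt}t\le C .
\]
Let $\Sigma(T)=\int_0^T\int_X\sigma^2\omega\,dt/t^2$. By \eqref{eq:sigma}, $\Sigma(T)\to0$ as $T\to0$.

For fixed $p$, $\cR_p(\varphi_t,v_t)\to\cR_p(\varphi,v)$ as $t\to0$. Indeed $\varphi_t$ converges uniformly, while $e^{u_t}$ and $e^{v_t}$ converge in $L^2$ by Trudinger's inequality. Integrating \eqref{eq:der} and using the Cauchy-Schwarz inequality,
\[
|\cR_p(\varphi,v)-\cR_p(\varphi_T,v_T)|\le C\Sigma(T)+C\|G^*\|_{L^2}\Sigma(T)^{1/2}
\]
for all $p\ge p_0$. Let $p\to+\infty$ using Proposition \ref{prop:smooth}, and then let $T\to0$. Since $A_0$ is continuous on $H^1(X)\times H^1(X)$, the theorem follows.\qed

\section{Estimates for the Bergman measure}\label{S4}
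This section proves Theorem \ref{thm:berg}. Section \ref{s41} modifies the weight so that \eqref{eq:hor} applies. Section \ref{s42} compares the Bergman kernel with Gaussian averages, and Sections \ref{s43} and \ref{s44} treat the two ranges of $\lambda$.

\subsection{A majorant of the weight}\label{s41}
\begin{prop}\label{prop:major}
For $p\ge4C_0$ and $0<t\le t_0$, there is a smooth $f\ge0$ with
\[
dd^c(v_t+f)\le\tfrac34p\mu_t-C_0\omega,\qquad\cD(f)+p\int_Xf\mu_t\le C .
\]
\end{prop}
\begin{proof}
On the cone of non-negative $f\in H^1(X)$, consider the convex functional
\[
\mathcal J(f)=\tfrac12\cD(v_t+f)+\int_Xf\big(\tfrac p2\mu_t-C_0\omega\big).
\]
The measures $\mu_t$ and $\omega$ have the same mass and $m_t$ is bounded in $L^2$, so $|\int f(\mu_t-\omega)|\le C\cD(f)^{1/2}$. Hence
\[
\mathcal J(f)\ge\tfrac14\cD(f)+\tfrac p4\int_Xf\mu_t-C .
\]
A minimiser $f$ therefore exists, and $\mathcal J(f)\le\mathcal J(0)\le C$ gives the required bound. Adding non-negative test functions to $f$ shows that $dd^cf\le\frac p2\mu_t-C_0\omega-dd^cv_t$. The right side is smooth, $\mu_t>0$, and the heat semigroup is positive and commutes with $\Delta$. So $P_{t'}f$ has all the stated properties when $t'$ is small enough, depending on $p$ and $t$.
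\end{proof}

\subsection{Comparison with Gaussian averages}\label{s42}
Multiplying the norm by a constant does not change $\rho_{p,t}$. We may thus take
\[
\|s\|^2=\int_X|s|^2_0e^{-p\varphi_t}e^{v_t-u_t}\,p\mu_t .
\]
Let $\zeta$ be a holomorphic coordinate centred at $x$ with image $\bD_R$, $R\ge1$. In a holomorphic frame of $E$, write
\[
p\mu_t=e^UdA/\pi,\qquad e^{v_t-u_t}h_0^E=e^V,
\]
with $U$ real and $V$ Hermitian. Assume that, for some $\delta>0$,
\begin{equation}\label{eq:hyp}
\|e^{|U|}-1\|_{L^2(\bD_a)}+\|e^{|V|}-1\|_{L^2(\bD_a)}\le\delta a^5,\qquad1\le a\le R .
\end{equation}

Let $N(\zeta,\zeta')=\log|1-\zeta/\zeta'|^2$ for $|\zeta'|\le1$. For $|\zeta'|>1$, add $2\,{\rm Re}\sum_{j=1}^6(\zeta/\zeta')^j/j$ to this expression. Put
\[
\psi(\zeta)=\frac1\pi\int_{\bD_R}N(\zeta,\cdot)\,(e^U-1)\,dA .
\]
The $L^2$-norm of $N(\zeta,\cdot)$ is at most $C\log(2+|\zeta|)$ on $\bD_1$, and at most $Ca(|\zeta|/a)^7$ on $\bD_{2a}\setminus\bD_a$ for $a\ge1$. Summing over dyadic $a$,
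\begin{equation}\label{eq:psi}
\psi(0)=0,\qquad\psi_{\zeta\bar\zeta}=e^U-1,\qquad|\psi|\le C\delta(1+|\zeta|)^7 .
\end{equation}
Since $dd^c(|\zeta|^2+\psi)=p\mu_t$, the bundle $L^p$ has a holomorphic frame of squared norm $e^{-|\zeta|^2-\psi}$. The part of $\|s\|^2$ carried by $\bD_R$ is then $\int_{\bD_R}s^*Ws\,d\gamma$, where
\[
W=e^{-\psi+U+V},\qquad d\gamma=e^{-|\zeta|^2}dA/\pi .
\]
Write $[F]=\int_{\bD_R}F\,d\gamma$, and let $K=\sum e_i(0)e_i(0)^*$ for an orthonormal basis $(e_i)$. At $x$,
\begin{equation}\label{eq:rhoK}
\rho_{p,t}=\Tr\big(Ke^{V(0)}\big)\,p\mu_t .
\end{equation}

\begin{prop}\label{prop:local}
Assume \eqref{eq:hyp} and $p\ge4C_0$. Then $K$ is bounded in terms of an upper bound for $\delta$. There is $\delta_0>0$ such that, if $\delta\le\delta_0$ and $R=\delta^{-1/8}$, then
\begin{equation}\label{eq:sandwich}
2-[W]-C\delta^2\le K\le[W^{-1}]+C\delta^2
\end{equation}
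as Hermitian matrices, and $K=1+\cO(\delta)$.
\end{prop}
\begin{proof}
Let $\xi\in\mathbf C^r$ be a unit vector. If $s$ is holomorphic on $\bD_a$, the mean value property and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:mean}
\gamma(\bD_a)^2|\xi^*s(0)|^2\le\int_{\bD_a}s^*Ws\,d\gamma\int_{\bD_a}\xi^*W^{-1}\xi\,d\gamma .
\end{equation}
The case $a=1$ proves the first assertion. If $R=\delta^{-1/8}$, then $\psi$ is bounded on $\bD_R$, and \eqref{eq:hyp}, \eqref{eq:psi} give $[W^{\pm1}]=1+\cO(\delta)$. The case $a=R$ of \eqref{eq:mean} then gives the upper bound in \eqref{eq:sandwich}.

For the lower bound, take $f$ from Proposition \ref{prop:major}. Its Dirichlet energy on $\bD_R$ is bounded, by conformal invariance. Also $\int_{\bD_1}fe^UdA\le C$, and $e^U$ is close to $1$ in $L^2(\bD_1)$. By the Poincar\'e inequality, the mean of $f$ on $\bD_1$ is bounded. So \eqref{eq:exp} gives $\|e^f\|_{L^2(\bD_R)}\le CR^2$.

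Let $\chi:\bD_R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $\bD_{R/2}$, with $|\mathrm D\chi|\le C$. Let $s$ be the orthogonal projection of $\chi\xi$ on $H^0(X,L^p\otimes E)$. Apply \eqref{eq:hor} with $\Psi=p\varphi_t-v_t-f$ and $\varpi=p\mu_t/4$. Since $f\ge0$,
\[
\|\chi\xi-s\|^2\le C\int_{\bD_R\setminus\bD_{R/2}}e^{|V|}e^f\,d\gamma\le CR^7e^{-R^2/4}\le C\delta^4 .
\]
The section $\chi\xi-s$ is holomorphic on $\bD_1$, so $|s(0)-\xi|\le C\delta^2$ by \eqref{eq:mean}. Moreover $\|s\|^2\le\xi^*[W]\xi$. Therefore
\[
\xi^*K\xi\ge2\,{\rm Re}\,\xi^*s(0)-\|s\|^2\ge2-\xi^*[W]\xi-C\delta^2 .
\]
This proves \eqref{eq:sandwich}, and with it $K=1+\cO(\delta)$.
\end{proof}

\subsection{Proof of \eqref{eq:I}}\label{s43}
Let $\lambda\ge\lambda_0$, with $\lambda_0$ large. Put $\varrho=\ell/\lambda$, $z=z_x/\varrho$ and $\delta_1=\sigma(x,t)/\lambda^2$. By \eqref{eq:sigma}, $\varrho^2\le\delta_1\le C\lambda^{-2}$. We have $p\mu_t=e^{U_0}dA(z)/\pi$ with $U_0=u_t-u_t(x)+q_x$. By \eqref{eq:low}, the number $\alpha=\partial_zU_0(0)$ satisfies $|\alpha|\le C\delta_1^{1/2}$. Set
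\[
U=U_0-2\,{\rm Re}(\alpha z).
\]
Take a frame of $E$, with uniform bounds in $x$, in which $h_0^E=1+\cO(|z_x|^2)$. Multiply it by the exponential of a holomorphic affine function that removes the $1$-jet of $v_t-u_t$. Then $U,V$ and their first derivatives vanish at $0$, and \eqref{eq:high} gives
\begin{equation}\label{eq:UV}
|\mathrm D^kU|+|\mathrm D^kV|\le C\delta_1\lambda^{2-k}(1+|z|)^2,\qquad k=2,3,4 .
\end{equation}

We now pass to the coordinate $\zeta=(e^{\alpha z}-1)/\alpha$, with $\zeta=z$ if $\alpha=0$. In it, $p\mu_t=e^UdA(\zeta)/\pi$. On the disc $|\zeta|<\delta_1^{-1/8}$ we have $|\alpha\zeta|\le1/2$, $|z|\le2|\zeta|$ and $|z_x|<a_*$. There $|d^jz/d\zeta^j|\le C|\alpha|^{j-1}$, with $|\alpha|\le C/\lambda$. By the chain rule, \eqref{eq:UV} also holds with $\zeta$ in place of $z$. For the terms with one derivative of $U$ or $V$, this uses $|\mathrm D_zU|+|\mathrm D_zV|\le C\delta_1|z|(1+|z|)^2$ and $|\alpha z|\le1$.

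In particular $|U|+|V|\le C\delta_1(1+|\zeta|)^4\le1$ on this disc. So \eqref{eq:hyp} holds with $\delta=C_1\delta_1$ and $R=\delta^{-1/8}$, for a constant $C_1\ge1$, and $\delta\le\delta_0$ when $\lambda_0$ is large. Expanding $W^{\pm1}$ to first order in \eqref{eq:sandwich}, we find
\begin{equation}\label{eq:Klin}
K=1+[\psi]-[U]-[V]+\cO(\delta^2).
\end{equation}

Cubic terms have mean zero on circles. By \eqref{eq:UV}, \eqref{eq:psi} and Jensen's formula, the means of $U$, $V$, $\psi$ on the circle $|\zeta|=a$ are respectively
\[
U_{\zeta\bar\zeta}(0)a^2,\qquad V_{\zeta\bar\zeta}(0)a^2,\qquad\tfrac14U_{\zeta\bar\zeta}(0)a^4,
\]
up to $\cO\big((\delta\lambda^{-2}+\delta^2)(1+a)^{10}\big)$. Now $\int_{\mathbf C}|\zeta|^2d\gamma=1$, $\int_{\mathbf C}|\zeta|^4d\gamma=2$ and $\delta\le C\lambda^{-2}$. So \eqref{eq:Klin} becomes
\[
K=1-\tfrac12U_{\zeta\bar\zeta}(0)-V_{\zeta\bar\zeta}(0)+\cO(\sigma\lambda^{-4}).
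\]
By \eqref{eq:Theta}, $\Theta_t=-(\frac r2U_{\zeta\bar\zeta}+\Tr V_{\zeta\bar\zeta})dA/\pi$. At $x$ we have $dA/\pi=p\mu_t=\lambda^2\omega/t$. Hence \eqref{eq:rhoK} gives \eqref{eq:I}.\qed

\subsection{Proof of \eqref{eq:II}}\label{s44}
Fix $\lambda_0$ as above and let $\lambda\le\lambda_0$. The functions $u_t$ and $w_t=v_t-u_t$ are bounded in $H^1(X)$. So for $p$ large, uniformly in $(x,t)$, there is $\varrho\in(0,a_*/2)$ with
\[
p\varrho^2\exp\big((u_t)_{x,\varrho}\big)=1 .
\]
Take $\zeta=z_x/\varrho$. A constant multiple of a frame with $h_0^E(x)=1$ gives
\[
U=u_t-(u_t)_{x,\varrho}+q_x,\qquad V=w_t-(w_t)_{x,\varrho}+\log h_0^E .
\]
By \eqref{eq:low}, $|\nabla u_t|+|\nabla w_t|\le CG$. Use $e^{|U|}-1\le|U|e^{|U|}$, the same bound for $V$, H\"older's inequality and Proposition \ref{prop:sob}. We obtain \eqref{eq:hyp} for every $R\in[1,a_*/\varrho)$, with
\[
\delta=C_2\min(1,\varrho G^*(x))\ge\varrho .
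\]
If $\delta$ is below a fixed threshold, then $\delta^{-1/8}<a_*/\varrho$ and Proposition \ref{prop:local} gives $K=1+\cO(\delta)$. Otherwise this follows from the boundedness of $K$. In both cases,
\begin{equation}\label{eq:KII}
|K-1|\le C\varrho G^*(x).
\end{equation}

The gradients of $u_t$ and $w_t$ are at most $C/\ell$. With \eqref{eq:exp}, this gives
\[
|U(0)|,\ |V(0)|\le C+\tfrac14|\log(\varrho/\ell)| .
\]
Since $\lambda^2=(\ell/\varrho)^2e^{U(0)}\le\lambda_0^2$, we get first $\ell\le C\varrho$, and then $\lambda^2\le C(\ell/\varrho)^{7/4}$. The last assertion of Proposition \ref{prop:sob} gives $|V(0)|\le C\varrho G^*(x)$. Combining these bounds with \eqref{eq:KII},
\[
\big|\Tr\big(Ke^{V(0)}\big)-r\big|\le C\varrho G^*(\varrho/\ell)^{1/4}\le C\ell G^*\lambda^{-10/7}\le C\ell G^*\lambda^{-3/2}.
\]
Multiplying by $p\mu_t=\lambda^2\omega/t$ gives \eqref{eq:II}.\qed

\section{The necessity of finite energy}\label{S5}
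We now drop the assumption $u,v\in H^1(X)$. Section \ref{s51} gives crude bounds for the Bergman kernel, and Section \ref{s52} uses them to recover the Dirichlet energy from partition functions. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{s53}.

In Sections \ref{s51} and \ref{s52}, we assume $m=e^u\in L^2(X)$ and $e^v\in L^1(X)$, and we let $\Omega$ be a non-empty open set on which $e^{|u|}$ and $e^{|v|}$ are locally in $L^5$. Then $\varphi$ is continuous on $X$ and $C^1$ on $\Omega$.

\subsection{Pointwise bounds}\label{s51}
We use the norm \eqref{eq:norm} with weight $0$. In a chart $z$ of our finite atlas and a holomorphic frame, it reads $\int s^*hs\,dA$. With $(e_i)$ orthonormal, put
\[
\nabla'=\partial_z+h^{-1}\partial_zh,\qquad k_p=\sum|e_i|_h^2,\qquad J_p=\sum|\nabla'e_i|_h^2 .
\]

\begin{prop}\label{prop:crude}
There are $C_3,C,c$, independent of $\Omega$, such that for large $p$, $a\le a_*/4$ and $B(x,a)\Subset\Omega$:
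\begin{enumerate}
\item[(i)] if $pa^2\sup_{a'\le a}m_{x,a'}\le1$, then $J_p(x)\le Ca^{-4}$;
\item[(ii)] if $pa^2\ge C_3(m^{-1})_{x,a}$, then $k_p(x)\ge ca^{-2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\zeta=z_x/a$. In case (i), $p\mu(\bD_b)\le Cb^2$ for $b\le1$. On $\bD_1$, choose a frame of $L^p$ of squared norm $e^{-\Phi}$, where $\Phi(\zeta)=\int_{\bD_1}\log|\zeta-\cdot|^2\,p\mu$. Then $\Phi\le C$ and $|\Phi(0)|+|\partial_\zeta\Phi(0)|\le C$. Cauchy's estimates give $|\nabla's(x)|_h\le Ca^{-2}\|s\|$ for holomorphic $s$, which proves (i).

In case (ii), $pa^2m\ge C_3/2$ on at least half of $B(x,a)$. If $C_3$ is large, there is thus a measure $0\le\nu\le p\mu/2$ on $\bD_1$, of mass $2$, with $\nu\le C\,dA(\zeta)$. Put
\[
\Psi_0=\log|\zeta|^2+\log(1+|\zeta|^2)-\int\log|\zeta-\zeta'|^2d\nu(\zeta').
\]
The difference $\Psi_0-\log\frac{|\zeta|^2}{1+|\zeta|^2}$ is uniformly bounded. On $a_*/2\le|z_x|\le a_*$, the function $\Psi_0$ is uniformly bounded in $C^2$ with respect to $z_x$. Cutting it off there, we get a function $\Psi_0\le C$ on $X$ with $dd^c\Psi_0\ge-\nu-C\omega$, and with the additional term $c\,dA(\zeta)$ on $\bD_2$. For a large constant $C_4$ and $p\ge2C_4$, the estimate \eqref{eq:hor} then applies to $\Psi=(p-C_4)\varphi+\Psi_0$, with a form $\varpi\ge c\,dA(\zeta)$ on $\bD_1$.

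Let $\Phi$ be a local weight of $(h^L)^p$, which is subharmonic. The Ohsawa-Takegoshi theorem \cite{OT} gives a holomorphic $F$ on $\bD_1$ with $|F(0)|^2e^{-\Phi(0)}=1$ and $\int_{\bD_1}|F|^2e^{-\Phi}dA\le C$. Regard $F$ as a section of $L^p\otimes E$ by means of a frame vector of $E$. Take a fixed cutoff $\chi\in C_c^\infty(\bD_1)$ equal to $1$ on $\bD_{1/2}$, and solve $\bar\partial s'=F\bar\partial\chi$ by \eqref{eq:hor}. The pole of $\Psi_0$ forces $s'(x)=0$, and $\|s'\|^2\le Ca^2$ because $\varphi$ is bounded. So $s=\chi F-s'$ is holomorphic, with $|s(x)|_h\ge c$ and $\|s\|^2\le Ca^2$. This proves (ii).
\end{proof}

\subsection{Angles between spaces of sections}\label{s52}
Set
\[
I_p(v)=\log Z_p(\varphi,0)+\log Z_p(\varphi,v)-2\log Z_p(\varphi,v/2).
\]

\begin{prop}\label{prop:angle}
If $I=\liminf_pI_p(v)$ is finite, then $v\in H^1_{\rm loc}(\Omega)$ and $\int_\Omega|\nabla v|^2\omega\le CI$.
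\end{prop}
\begin{proof}
In the $L^2$-space with weight $0$, consider the subspaces $H=H^0(X,L^p\otimes E)$ and $H'=e^{v/2}H$. They have the same dimension. Let $(e_j')$ be an orthonormal basis of $H'$, and let $\vartheta_i$ be the principal angles between $H$ and $H'$. Then
\[
e^{-I_p(v)}=|\det\langle e_i,e_j'\rangle|^2=\prod\cos^2\vartheta_i ,
\]
and therefore
\begin{equation}\label{eq:dist}
\sum_i{\rm dist}(e_i,H')^2=\sum_i\sin^2\vartheta_i\le I_p(v).
\end{equation}

Let $\xi$ be a smooth function with compact support in the intersection of $\Omega$ with a chart. For large $p$, $k_p>0$ and $\alpha_i=\xi e_i/k_p$ is of class $C^1$. Integration by parts shows that $e^{-v/2}\nabla'\alpha_i$ is orthogonal to $H'$. Since the $e_i$ are holomorphic, $\partial_zk_p=\sum e_i^*h\nabla'e_i$. It follows that, pointwise,
\[
\sum_ie_i^*h\nabla'\alpha_i=\partial_z\xi,\qquad
\sum_i|\nabla'\alpha_i|_h^2=\frac{|\partial_z\xi|^2}{k_p}+\frac{|\xi|^2}{k_p^2}\Big(J_p-\frac{|\partial_zk_p|^2}{k_p}\Big).
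\]
By \eqref{eq:dist} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CR}
\Big|\int e^{-v/2}\partial_z\xi\,dA\Big|^2\le I_p(v)\int e^{-v}\Big(\frac{|\partial_z\xi|^2}{k_p}+\frac{|\xi|^2J_p}{k_p^2}\Big)dA .
\end{equation}

Choose $\bar a\le a_*/4$ such that the discs $B(x,\bar a)$, $x\in{\rm supp}\,\xi$, lie in a compact subset of $\Omega$. The functions $G_\pm(x)=1+\sup_{a\le\bar a}(m^{\pm1})_{x,a}$ belong to $L^5({\rm supp}\,\xi)$. Let $x\in{\rm supp}\,\xi$ be a Lebesgue point of $m$ and $m^{-1}$. For $p$ large, uniformly in $x$, the equation $pa^2=C_3(m^{-1})_{x,a}$ has a solution $a\le\bar a$. We use it in Proposition \ref{prop:crude}(ii), and we take $a=(pG_+)^{-1/2}$ in (i). This gives
\[
1/k_p\le CG_-/p,\qquad J_p/k_p^2\le CG_+^2G_-^2 .
\]
For fixed $x$ and $p\to+\infty$, the first radius satisfies $pa^2\to C_3/m(x)$, and we may take $a=(2pm(x))^{-1/2}$ in (i). Hence $\limsup_pJ_p/k_p^2\le C$ almost everywhere, with $C$ independent of $\xi$.

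By H\"older's inequality, $e^{-v}G_+^2G_-^2$ is integrable on ${\rm supp}\,\xi$. The reverse Fatou lemma, applied to \eqref{eq:CR}, gives
\[
\Big|\int e^{-v/2}\partial_z\xi\,dA\Big|^2\le CI\int e^{-v}|\xi|^2dA .
\]
Thus, on the intersection of $\Omega$ with the chart, $\partial_ze^{-v/2}=e^{-v/2}F$ with $\|F\|_{L^2}^2\le CI$. As $e^{-v/2}$ is real, it belongs to $W^{1,1}_{\rm loc}$. Differentiating $\log(b+e^{-v/2})$ and letting $b\downarrow0$, we get $\partial_zv=-2F$. Summing over the atlas finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}\label{s53}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} shows that (a) implies (b). Assume (b). The function $\varphi$ is bounded above and $L^p\otimes E$ is globally generated for large $p$. So the finiteness of the norms implies that $e^{|u|}$ and $e^{|v|}$ lie in $L^q$ for every finite $q$. In particular, $\cR_p(\varphi,w)$ is defined. Since $A_1$ is affine in the weight,
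\[
I_p(w)=\cR_p(\varphi,0)+\cR_p(\varphi,w)-2\cR_p(\varphi,w/2).
\]
This is bounded for $w=u$ and $w=v$. Proposition \ref{prop:angle} with $\Omega=X$ gives (a).

If $u\in H^1(X)$, the same identity and Theorem \ref{thm:A} give $I_p(u)\to\frac r4\cD(u)$. To prove \eqref{eq:three}, it remains to show that $\liminf I_p(u)<+\infty$ implies $u\in H^1(X)$. When $e^{|u|}\in L^5$, this is Proposition \ref{prop:angle}. When $m$ is continuous, apply that proposition to $\Omega=\{m>0\}$. Each function $\max(u,-j)$ is constant outside a compact subset of $\Omega$, so these functions have bounded Dirichlet energy on $X$. They are uniformly bounded on a fixed open set. By the Poincar\'e inequality they are bounded in $H^1(X)$, and their limit $u$ belongs to $H^1(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For each large $p$, $\cR_p(\varphi,\kappa u)$ is a continuous function of $f\in C^0(X,\mathbf R)$. So the sets $\mathcal F_n=\{f\in\mathcal F:\sup_p|\cR_p|\le n\}$ are closed. By Baire's theorem, it is enough to show that they have empty interior.

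Suppose that $\mathcal F_n$ contains a non-empty open set $\mathcal U$, which we may take bounded in $C^0$. For smooth $f\in\mathcal U$, Proposition \ref{prop:smooth} gives $|A_0|\le n$, and
\[
A_0=\frac r{24}\big(12(\kappa-\tfrac12)^2-1\big)\cD(f)+\cO(\|f\|_{C^0}).
\]
So $\cD$ is bounded on the smooth elements of $\mathcal U$. By density and lower semicontinuity, $\mathcal U\subset H^1(X)$. Hence $\mathcal F\subset H^1(X)$, a contradiction.
\end{proof}

\end{document}
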